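\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide,times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\gc}{\textsc{GCBP}}
\newcommand{\opt}{\mbox{\normalfont\textsc{opt}}}
\newcommand{\lp}{\mbox{\normalfont\textsc{lp}}}
\newcommand{\fnfi}{\textsc{fnfi}}

\begin{document}

\title{A short proof of the AFPTAS for\\ bin packing with general cost structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In {\sc bin packing with general cost structures} (\gc), each bin is
charged a non-decreasing concave function of its cardinality. Epstein and
Levin proved that this problem has an asymptotic fully polynomial time
approximation scheme (AFPTAS). We give a short proof of their theorem,
whose only external tool is polynomial time linear programming. Concavity
lets the linear program fill the free space of each bin from a single
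class of small items, so that rounding amounts to cutting a sorted list
into intervals. A short supplement reduces the additive term from
exponential to polynomial in $\frac1\eps$.
\end{abstract}

\section{Introduction}

Classic bin packing asks for a partition of a list of items into as few
unit capacity bins as possible. Anily, Bramel and Simchi-Levi~\cite{ABSL},
motivated by questions in reliability, quality control and cryptography,
proposed a model in which a crowded bin may cost more than a sparse one.

An instance of this problem, \gc, has $n$ items of sizes
$0\le s_1\le\cdots\le s_n\le 1$ and a non-decreasing concave function $f$
on $\{0,\ldots,n\}$ with $f(0)=0$, scaled so that $f(1)=1$. The sizes and
the values of $f$ are rational numbers given in binary. A packing is a
partition of the items into bins of total size at most $1$ each. Its cost
is the sum of $f(|B|)$ over its bins $B$, and \opt\ is the minimum cost.

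An AFPTAS is an algorithm that, given an instance and $\eps>0$, runs in
time polynomial in the input length and in $\frac1\eps$, and returns a
packing of cost at most $(1+\eps)\opt$ plus an additive term that depends
on $\eps$ alone. In particular, this term may not depend on $f$.

Fernandez de la Vega and Lueker~\cite{FL} introduced linear grouping and
obtained an asymptotic scheme for classic bin packing, and Karmarkar and
Karp~\cite{KK} obtained an AFPTAS. The AFPTAS for \gc\ is the main result
of Epstein and Levin~\cite{EL}, and we know of no other proof of it. Its
additive term is $(\frac1\eps)^{O(1/\eps)}$. Eisenbrand et al.~\cite{EKRS}
later bounded the additive integrality gap of the configuration program,
but in our scaling their bound is $O(f(n)\log^2 n)$, which can exceed
\opt. Jaykrishnan and Levin~\cite{JL} gave an asymptotic scheme that does
not need concavity but is not fully polynomial.

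Most of the work in~\cite{EL} concerns the small items. Extending the
method of~\cite{ELw}, the linear program assigns each small item to a
\emph{window}, which bounds both the size and the number of the small
items of a bin. This involves approximating $f$ by a step function, column
generation, projecting the solution onto fewer windows, a round-robin
allocation, and several rounds of repairing overfull bins.

In this paper we prove the same theorem, with an additive term of the same
order, without any of these steps. The proof rests on two observations.
First, bins of the smallest items can be split off one at a time, at a
loss of $\frac1\eps$ each, until no possible bin costs more than
$\frac1{\eps^2}$. Second, if the other small items are grouped into
classes of equal total size, then by Jensen's inequality the linear
program may fill the free space of each bin from one class. The cost of
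such a bin is known in advance, so the program needs no cardinality
constraints and no variables for individual items. Separately, we show how
to reduce the additive term to $O(\frac1{\eps^5})$. This meets Johnson's
stricter definition of an AFPTAS, which asks for a polynomial additive
term (see~\cite[Section~5]{R}).

Several ideas are taken from earlier work, although we prove what we use.
From~\cite{EL} we keep the overall plan, fractional packings, the separate
packing of the smallest items, and the charging argument of
Lemma~\ref{split}. Lemma~\ref{peel} is a one-bin version of their
pre-processing lemma. Our grouping of the small items is a variant of
linear grouping, similar to the one used by Kenyon and R\'emila~\cite{KR}
for strip packing, and the use of a basic solution follows~\cite{KK}.
Absorbing instances with few items into the additive term is a standard
device, which~\cite{EL} applies with a lower threshold.

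Section~\ref{prelim} sets up fractional packings, and Section~\ref{main}
proves the theorem. Section~\ref{poly}, which is not needed for that
proof, improves the additive term.

\section{Preliminaries}\label{prelim}

Fix an integer $k\ge2$ and let $\eps=\frac1k$. An item is \emph{small} if
its size is at most $\eps$, and \emph{large} otherwise. Let $1,\ldots,m$
be the small items. A non-empty bin costs at least $1$ and holds at most
$k$ large items, and every item can be packed alone. Hence
\begin{equation}\label{bounds}
\sum_{i=1}^n s_i\le\opt\le n \qquad\text{and}\qquad n-m\le k\cdot\opt .
\end{equation}

Extend $f$ to $[0,\infty)$ by linear interpolation, with $f(z)=f(n)$ for
$z\ge n$. The extension is non-decreasing and concave, and $f(z)\le z$.
Its right derivative $\lambda$ is non-negative and non-increasing, and
\begin{equation}\label{tangent}
f(z)\le f(a)+\lambda(a)(z-a)\qquad\text{for all } a,z\ge0 .
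\end{equation}

We identify item $i$ with the interval $(i-1,i]$, and put $\sigma(y)=s_i$
for $y$ in this interval. All subsets of $(0,n]$ considered below are
finite unions of intervals of the form $(a,b]$. The \emph{length} $|X|$ of
such a set is the fractional number of items in it, and its \emph{size} is
$s(X)=\int_X\sigma(y)\,dy$. Since $\sigma$ is non-decreasing, whenever
$\sigma(y)>0$ we have
\begin{equation}\label{density}
|X|\ge\frac{s(X)}{\sigma(y)}\ \text{ for } X\subseteq(0,y],
\qquad\qquad
|X|\le\frac{s(X)}{\sigma(y)}\ \text{ for } X\subseteq(y,n].
\end{equation}

From now on a \emph{bin} is a set $B$ with $s(B)\le1$ that contains every
large item that it meets, and its cost is $f(|B|)$. A \emph{fractional
packing} of a set is a partition of it into finitely many bins. For
$t\in[0,m]$, let $\Phi(t)$ be the infimum of the costs of fractional
packings of $(t,n]$. Restricting an optimal packing to $(t,n]$ shows that
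$\Phi(t)\le\opt$. A fractional packing is \emph{contiguous} if each bin
meets $(0,m]$ in one interval, possibly empty. It is enough to find a
cheap packing of this kind.

\begin{lemma}\label{split}
A contiguous fractional packing of $(0,n]$ of cost $A$ can be converted in
polynomial time into a packing of whole items of cost at most
$(1+2\eps)A+k$.
\end{lemma}
\begin{proof}
Remove all items that are split between bins. They are small, so we can
pack them $k$ to a new bin, with possibly fewer in the last one. The new
bins cost at most $\eps f(k)$ per removed item, plus $f(k)\le k$. Consider
an old bin of length $a$ that loses length $\mu$, and charge it
$\mu\eps f(k)$. By contiguity $\mu\le2$. By~\eqref{tangent}, its new cost
plus its charge is
\[
f(a-\mu)+\mu\eps f(k)\le f(a)-\mu\lambda(a)+\mu\eps\bigl(f(a)+k\lambda(a)\bigr)
=(1+\mu\eps)f(a).
\]
The values $\mu$ add up to the number of removed items, so summing over
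the old bins proves the claim.
\end{proof}

\section{An AFPTAS for \gc}\label{main}

We first analyze one step of a greedy rule for the smallest items. We then
outline the scheme, and finally give its details.

\subsection{One step of \fnfi}

Fractional Next Fit Increasing (\fnfi)~\cite{EL} fills each bin with the
smallest unpacked items. We apply it to small items only. If $(0,t]$ is
already packed, its next bin is $P=(t,t']$, where $t'$ is the largest
point of $[t,m]$ with $s((t,t'])\le1$. Note that if $t'<m$, then $s(P)=1$
and hence $\sigma(t')>0$.

\begin{lemma}\label{peel}
$f(|P|)+\Phi(t')\le\Phi(t)+k$.
\end{lemma}
\begin{proof}
We may assume that $P\ne\emptyset$. It suffices to turn any fractional
packing of $(t,n]$ into one that has $P$ as a bin, at an extra cost of at
most $k$. Let $B$ be a bin of maximum length, and let $B_1,\ldots,B_p$ be
the other bins. Move each large item of $B$ to a new bin of its own. These
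new bins cost at most $k$ in total.

Let $R=B\cap(t',m]$. We claim that $R$ can be cut into sets
$R_1,\ldots,R_p$ such that
\[
s(R_i)\le s(B_i\cap P)\qquad\text{and}\qquad
\delta_i:=|B_i\cap P|-|R_i|\ge0 .
\]
This is trivial if $R=\emptyset$. Otherwise $t'<m$, so
$s(R)\le1-s(B\cap P)=\sum_i s(B_i\cap P)$, and the first condition can be
met. The second then follows from~\eqref{density} with $y=t'$.

For every $i$, exchange $R_i$ and $B_i\cap P$ between $B$ and $B_i$. The
size of $B_i$ does not grow, and its length drops by $\delta_i$. The bin
$B$ becomes $P$, and its length grows by at most $\sum_i\delta_i$. In
terms of the original lengths, \eqref{tangent} shows that the total cost
of these $p+1$ bins changes by at most
$\sum_i\delta_i\bigl(\lambda(|B|)-\lambda(|B_i|)\bigr)$. This is at most
$0$, since $|B|\ge|B_i|$.
\end{proof}

\subsection{An outline of the scheme}

We run \fnfi\ until it produces a bin of cost at most $k^2$. Each earlier
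bin is expensive enough to pay for its loss in Lemma~\ref{peel}, and
afterwards every possible bin is cheap. We group the large items into at
most $k^2$ classes by number, and the remaining small items into $k^3$
classes by total size. A linear program decides how many bins of each type
to open, where a type specifies slots for large items and one class of
small items. The program treats every class optimistically, so its value
is a lower bound. Its solution becomes a contiguous fractional packing
when each class takes the room reserved for the preceding class, and
Lemma~\ref{split} completes the scheme.

\begin{theorem}\label{thm}
\gc\ admits an AFPTAS. Specifically, let $N=(k^3+1)(k^2+1)^k$. A packing
of cost at most $(1+10\eps)\opt+\max\{N,5k^5\}$ can be found in time
polynomial in the input length and in $k=\frac1\eps$.
\end{theorem}

\subsection{The details of the scheme and its analysis}

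{\bf Packing the smallest items.} Starting from $0$, create bins by \fnfi,
and stop right after the first bin of cost at most $k^2$. This last bin
may be empty, if the small items have run out. Every earlier bin has
length above $k^2$, so there are at most $n+1$ steps. From now on, $(0,t]$
denotes the set packed in this way, and $F$ denotes the cost of its bins.

\begin{lemma}\label{cheap}
We have $F+\Phi(t)\le(1+2\eps)\opt+2k$. Moreover, every bin
$B\subseteq(t,n]$ costs at most $k^2$.
\end{lemma}
\begin{proof}
If $h$ bins were created, then $F\ge(h-1)k^2$, that is, $hk\le\eps F+k$.
Summing Lemma~\ref{peel} over the $h$ steps gives
$F+\Phi(t)\le\opt+\eps F+k$. Thus $(1-\eps)(F+\Phi(t))\le\opt+k$, and the
first claim follows from $\frac1{1-\eps}\le1+2\eps\le2$.

If $t=m$, then $B$ has only large items and costs at most $k$. Otherwise
the last bin $P$ of \fnfi\ has size $1$, and~\eqref{density} gives
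$|B|\le\frac1{\sigma(t)}\le|P|$. Hence $f(|B|)\le f(|P|)\le k^2$.
\end{proof}

\noindent{\bf Linear grouping.} Going from the largest item downwards,
divide the large items into $r\le k^2$ classes $L_1,\ldots,L_r$ of
$\lceil\frac{n-m}{k^2}\rceil$ items each, where the last class may have
fewer. If there are no large items, then $r=0$. Let $b_i$ be the smallest
size in $L_i$.

If $t<m$, let $d=k^3$, and cut $(t,m]$ from left to right into intervals
$S_1,\ldots,S_d$ of a common size $v$. If $t=m$, let $d=v=0$. Put
$\rho_j=\frac1{\sigma(y_j)}$, where $y_j$ is the right endpoint of $S_j$.
This is well defined, as $\sigma(y_j)\ge\sigma(t)>0$. By~\eqref{density},
a subset of $S_j$ has at least $\rho_j$ items per unit of size, and a
subset of $S_{j+1}$ has at most $\rho_j$. We also put $\rho_0=0$, which
represents unused space.

\medskip
\noindent{\bf The linear program.} A \emph{configuration} is a vector
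$C\in\mathbb{Z}_{\ge0}^r$ whose \emph{gap} $g(C)=1-\sum_i C_ib_i$ is
non-negative. It stands for $C_i$ slots of size $b_i$ for every $i$, and
it has $|C|=\sum_iC_i\le k$ slots in all. A \emph{type} is a pair $(C,j)$
with $0\le j\le d$, and its cost is
\[
c(C,j)=f\bigl(|C|+\rho_j\,g(C)\bigr).
\]
There are at most $(d+1)(r+1)^k\le N$ types. Let \lp\ be the optimal value
of the following program.
\begin{align*}
\min\quad &\textstyle\sum_{C,j} c(C,j)\,x_{C,j}\\
\text{s.t.}\quad &\textstyle\sum_{C,j} C_i\,x_{C,j}\ge|L_i| && 1\le i\le r,\\
&\textstyle\sum_{C} g(C)\,x_{C,j}\ge v && 1\le j\le d,\\
& x\ge0 .
\end{align*}
The type with $C=0$ and $j=0$ has a zero column, so no basic solution uses
it. Every other type costs at least $1$, because $\rho_j\ge1$ for $j\ge1$.

\begin{lemma}\label{relax}
The program is feasible, and $\lp\le\Phi(t)$.
\end{lemma}
\begin{proof}
Take any fractional packing of $(t,n]$, start with $x=0$, and process each
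bin $B$ as follows. Let $C_i$ be the number of items of $L_i$ in $B$, and
let $v_j=s(B\cap S_j)$. The items of $L_i$ have size at least $b_i$, so
$C$ is a configuration and $\sum_{j\ge1} v_j\le g(C)$. We can therefore
choose $\theta_0,\ldots,\theta_d\ge0$ with sum $1$ such that
$\theta_jg(C)=v_j$ for all $j\ge1$. Add $\theta_j$ to $x_{C,j}$ for
$0\le j\le d$. This contributes $C_i$ to the constraint of $L_i$ and $v_j$
to the constraint of $S_j$, so the final vector $x$ is feasible. By
Jensen's inequality and $\rho_jv_j\le|B\cap S_j|$, the contribution of $B$
to the objective is
\[
\sum_{j=0}^d\theta_j f\bigl(|C|+\rho_jg(C)\bigr)
\le f\Bigl(|C|+\sum_{j=1}^d\rho_jv_j\Bigr)\le f(|B|). \qedhere
\]
\end{proof}

\noindent{\bf Rounding.} Let $x$ be a basic feasible solution, of value
$Z$. Open $\lceil x_{C,j}\rceil$ bins of each type $(C,j)$, and pack
$(t,n]$ as follows.
\begin{enumerate}
\item For $1\le i<r$, place the items of $L_{i+1}$ in the slots of index
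$i$. There are at least $|L_i|\ge|L_{i+1}|$ such slots, and these items
have size at most $b_i$.
\item For $1\le j<d$, cut $S_{j+1}$ into intervals, possibly empty, one
for each bin whose type has second component $j$, so that the size of each
interval is at most the gap of its bin. This is possible since these gaps
add up to at least $v=s(S_{j+1})$.
\item Pack each item of $L_1$ in a new bin. Cut $S_1$ into
$\lceil v\rceil$ intervals of size at most $1$, and pack each in a new
bin. (A class that does not exist is skipped.)
\end{enumerate}

\begin{lemma}\label{round}
The result is a contiguous fractional packing of $(t,n]$ of cost at most
$Z+2\eps\,\opt+k^5+k^4+k^2+1$.
\end{lemma}
\begin{proof}
Feasibility and contiguity hold by construction. A bin of type $(C,j)$
receives at most $|C|$ large items, and possibly a subset of $S_{j+1}$ of
size at most $g(C)$, whose length is at most $\rho_jg(C)$. So it costs at
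most $c(C,j)$. By Lemma~\ref{cheap} it also costs at most $k^2$. Use the
first bound for $\lfloor x_{C,j}\rfloor$ bins of each type, and the second
for the remaining bin, if there is one. A basic solution has at most
$r+d\le k^2+k^3$ non-zero components, so these bins cost at most
$Z+k^4+k^5$ in total.

By~\eqref{bounds}, the bins of $L_1$ cost at most
$\frac{n-m}{k^2}+1\le\eps\,\opt+1$. Also $v\le\opt/k^3$, so the bins of
$S_1$ cost at most $(v+1)k^2\le\eps\,\opt+k^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
If $n\le N$, pack every item alone, at a cost of at most $N$. Otherwise
the linear program has fewer than $n$ variables. We write it down in full,
find an optimal basic solution, and round it. Together with the bins of
\fnfi, this gives a contiguous fractional packing of $(0,n]$. By
Lemmas~\ref{cheap}, \ref{relax} and~\ref{round}, its cost is at most
\begin{equation}\label{total}
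F+\Phi(t)+2\eps\,\opt+k^5+k^4+k^2+1\ \le\ (1+4\eps)\opt+2k^5-1,
\end{equation}
where we used $k^4+k^2+2k+2\le k^5$ for $k\ge2$. As $\eps\le\frac12$,
Lemma~\ref{split} turns it into a packing of cost at most
$(1+10\eps)\opt+5k^5$.

For the running time, note that
$\sum\lceil x_{C,j}\rceil\le Z+r+d$ and $Z\le\opt\le n$, so polynomially
many bins are opened. Every non-integral cut point $y$ is determined by
the value $s((0,y])$, which is a sum of polynomially many terms, each
equal to $1$, $v$ or a gap, if bins are filled greedily. Hence all numbers
have polynomial length, and all steps take polynomial time. Finally, a
ratio of $1+\eta$ for a given $\eta\in(0,1]$ is obtained with
$k=\lceil 10/\eta\rceil$.
\end{proof}

\section{A polynomial additive term}\label{poly}

The term $N$ arose only because we listed all types. It disappears if the
same program is solved by the column generation technique of Karmarkar and
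Karp~\cite{KK}. The dual program maximizes
$\sum_i|L_i|\alpha_i+v\sum_j\beta_j$ over $\alpha,\beta\ge0$ with
$\beta_0=0$, subject to
\begin{equation}\label{dual}
\alpha\cdot C+\beta_j\,g(C)\le c(C,j)\qquad\text{for every type }(C,j).
\end{equation}

\begin{lemma}\label{sep}
Given rational $\alpha,\beta\ge0$, in polynomial time we can either find a
violated constraint~\eqref{dual}, or conclude that
$(\alpha,\beta)/(1+\eps)$ is dual feasible.
\end{lemma}
\begin{proof}
If some $\alpha_i>1$, then a single slot of index $i$ with $j=0$ gives a
violated constraint. Otherwise, the rounded profit
$\pi(C)=\sum_iC_i\lfloor k^2\alpha_i\rfloor$ is an integer in $[0,k^3]$.
The minimum total size $T(u,\pi)$ of $u$ slots of rounded profit $\pi$
satisfies
$T(u,\pi)=\min_i\{b_i+T(u-1,\pi-\lfloor k^2\alpha_i\rfloor)\}$, where
$T(0,0)=0$ and impossible pairs have value $\infty$. By dynamic
programming we thus find a configuration of maximum gap for each
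attainable pair $(|C|,\pi(C))$. We test~\eqref{dual} for these
configurations and all $j$.

Suppose that all tests pass. Let $(C,j)\ne(0,0)$ be a type, and let $C'$
be the tested configuration with the same pair as $C$. Then
$g(C)\le g(C')$ and
$\alpha\cdot C\le\alpha\cdot C'+|C|/k^2\le\alpha\cdot C'+\eps$. The
concave function
$\gamma\mapsto f(|C|+\rho_j\gamma)-\beta_j\gamma-\alpha\cdot C'$ is
non-negative at $0$ and at $g(C')$, by the tests of $(C',0)$ and $(C',j)$.
It is therefore non-negative at $g(C)$, and so
$\alpha\cdot C+\beta_jg(C)\le c(C,j)+\eps\le(1+\eps)c(C,j)$.
\end{proof}

We use the ellipsoid method in the following standard
form~\cite[Chapter~6]{GLS}. Consider a finite system of linear
inequalities, each of polynomial encoding length, and a polynomial time
procedure that either accepts a given rational point or returns an
inequality of the system that the point violates. Then in polynomial time
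one can find either an accepted point, or polynomially many inequalities
of the system that have no common solution.

\begin{theorem}
A packing of cost at most $(1+12\eps)\opt+\frac5{\eps^5}$ can be found in
time polynomial in the input length and in $\frac1\eps$.
\end{theorem}
\begin{proof}
For $z=1,2,\ldots$, apply the ellipsoid method to the dual constraints
together with the requirement that the dual objective be at least $z$. We
check this requirement and non-negativity directly, and use
Lemma~\ref{sep} for~\eqref{dual}. An accepted point implies
$z\le(1+\eps)\lp$. So for some $z\le(1+\eps)\lp+1\le2n+1$ we get an
infeasible subsystem of polynomial size. By duality, the primal program
restricted to the types of this subsystem has an optimal basic solution of
value
\[
Z<z\le\Phi(t)+\eps\,\opt+1 .
\]
We compute this solution and round it as before, whatever the value of
$n$. The bound~\eqref{total} becomes $(1+5\eps)\opt+2k^5$, and
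Lemma~\ref{split} gives the claim.
\end{proof}

\begin{thebibliography}{10}

\bibitem{ABSL}
S.~Anily, J.~Bramel, and D.~Simchi-Levi.
Worst-case analysis of heuristics for the bin packing problem with general
cost structures.
\emph{Operations Research}, 42(2):287--298, 1994.

\bibitem{EKRS}
F.~Eisenbrand, N.~Kakimura, T.~Rothvo{\ss}, and L.~Sanit\`a.
Set covering with ordered replacement: additive and multiplicative gaps.
arXiv:1012.3295, 2010.

\bibitem{ELw}
L.~Epstein and A.~Levin.
AFPTAS results for common variants of bin packing: a new method to handle
the small items.
arXiv:0906.5050, 2009.

\bibitem{EL}
L.~Epstein and A.~Levin.
Bin packing with general cost structures.
\emph{Mathematical Programming}, 132(1--2):355--391, 2012.
Our comparisons refer to the version arXiv:0906.5051.

\bibitem{FL}
W.~Fernandez de la Vega and G.~S. Lueker.
Bin packing can be solved within $1+\eps$ in linear time.
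\emph{Combinatorica}, 1(4):349--355, 1981.

\bibitem{GLS}
M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver.
\emph{Geometric Algorithms and Combinatorial Optimization}.
Springer, 1988.

\bibitem{JL}
G.~Jaykrishnan and A.~Levin.
APTAS for bin packing with general cost structures.
arXiv:2407.07677, 2024.

\bibitem{KK}
N.~Karmarkar and R.~M. Karp.
An efficient approximation scheme for the one-dimensional bin-packing
problem.
In \emph{Proc.\ 23rd FOCS}, pages 312--320, 1982.

\bibitem{KR}
C.~Kenyon and E.~R\'emila.
A near-optimal solution to a two-dimensional cutting stock problem.
\emph{Mathematics of Operations Research}, 25(4):645--656, 2000.

\bibitem{R}
T.~Rothvo{\ss}.
The entropy rounding method in approximation algorithms.
arXiv:1104.4597, 2011.

\end{thebibliography}

\end{document}
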